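# An elementary proof that rank-decreasing transductions are definable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bojańczyk and Ohlmann proved that a graph transduction with inputs of bounded treewidth is rank-decreasing exactly when it is contained in a transduction definable in counting monadic second-order logic. Their proof depends on the Bojańczyk–Pilipczuk theorem on definable tree decompositions, and hence on Simon's factorisation forests. We give a short proof whose only imported theorem is Menger's. It constructs the required decomposition directly, by one induction on the number of vertices, without semigroups, Ramsey's theorem or a reduction to bounded pathwidth. The formulas it produces do not use counting.

## 1 Introduction

Monadic second-order logic (MSO) can often be described without any mention of formulas. For languages of words and trees, the description is given by finite automata. For transformations of graphs, Bojańczyk and Ohlmann [3] found a description in terms of cut-rank, which measures how complicated the edges leaving a set of vertices are. They call a transformation *rank-decreasing* if sets of small cut-rank in the input keep a small cut-rank in the output. For inputs of bounded treewidth, they prove

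$$\text{rank-decreasing}\quad\Leftrightarrow\quad\text{contained in a definable transduction}.$$

The difficult implication is $\Rightarrow$. In [3] it is proved first for sets without structure, using Ramsey's theorem, and then for trees, using modulo counting to address inner nodes. The passage from trees to graphs cites the theorem of Bojańczyk and Pilipczuk [4] that MSO can define tree decompositions. Most of the difficulty lies in that citation. Its proof, also presented in [1, Section 6.3], handles bounded pathwidth by Simon's Factorisation Forest Theorem [12], reduces treewidth to pathwidth, and merges the two layers of decompositions.

Later work has kept this dependence. Campbell and Köhler [5] showed how to address inner nodes without counting. Siebertz [11] extended definable decompositions to bounded cliquewidth, with a proof that calls on both [4] and [12].

In this paper we prove the whole equivalence, decompositions included, by elementary means. The step that we believe to be new is Lemma 4.5. Given vertices $s$ and $t$, it takes a largest family of disjoint connected sets that each separate $s$ from $t$. Such sets are necessarily arranged in a line. Since the family is largest, a few vertices from each stretch of the line suffice to meet *all* connected separators. The line gives an order that logic can follow, and it takes over the roles of both pathwidth and factorisation forests. Two smaller simplifications are that a determinant replaces Ramsey's theorem, and that the nodes of our trees are the vertices of the graph, so they need no encoding.

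Several ideas are borrowed. The easy implication and the bottom-up computation of the output follow [3]. From [4] we take the encoding of pointers by connected sets with little overlap (guidance systems, which originate in [2]), and the trick of dividing the most frequent routing request between two paths. We keep boundaries small with the balanced separators of Robertson and Seymour [9], and one step adapts the usual bramble of crosses in a grid, see [7, 10]. A maximum packing arranged along a line or cycle also appears, for a different purpose, in work of Chudnovsky, Lokshtanov and Nevo on bandwidth [6].

Section 2 gives the definitions and states the theorem. Sections 3 and 4 prove the two implications, and Section 5 records what else the proof gives.

## 2 Overview

The definitions in this section are those of [3]. Graphs are finite, simple and undirected.

### Cut-rank

Let $X$ be a set of vertices in a graph $G=(V,E)$. Its *cut matrix* is the submatrix of the adjacency matrix with rows $X$ and columns $V\setminus X$. Its *cut-rank* $\mathrm{rk}_G(X)$ is the rank of this matrix over the two-element field. A matrix of rank $r$ over this field has at least $r$ distinct rows, at most $2^r$ distinct rows, and at most $2^r$ distinct columns.

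We write $N(X)$ for the set of vertices outside $X$ that have a neighbour in $X$. Only these vertices give nonzero columns, so $\mathrm{rk}_G(X)\le |N(X)|$.

### Transductions

A *transduction* is a set of pairs $(G,H)$ of graphs, called input and output, in which $G$ and $H$ have the same vertex set.

**Definition 2.1.** A transduction is *rank-decreasing* if some $f:\mathbb N\to\mathbb N$ satisfies $\mathrm{rk}_H(X)\le f(\mathrm{rk}_G(X))$ for all of its pairs $(G,H)$ and all vertex sets $X$.

The logic MSO has the edge relation and quantifies over vertices and sets of vertices. The logic CMSO can also test whether the size of a set is divisible by a constant.

**Definition 2.2.** Take a finite set of colours and a CMSO formula $\varphi(x,y)$ that defines a symmetric irreflexive relation on every graph whose vertices carry these colours. The associated *definable* transduction consists of the pairs $(G,H)$ such that $\varphi$ defines the edges of $H$ in some colouring of $G$. A subset of a definable transduction is called *sub-definable*.

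Several colourings can be merged into their product. We may therefore store any bounded amount of information in each vertex.

### The theorem

We use the standard notion of treewidth. A graph has *treewidth less than $k$* if there is a tree whose nodes carry sets of at most $k$ vertices, called *bags*, such that every edge lies in a bag and the bags containing any given vertex form a nonempty subtree.

**Theorem 2.3** (Bojańczyk and Ohlmann [3]). *For transductions whose input graphs have bounded treewidth, being rank-decreasing is equivalent to being sub-definable.*

## 3 Sub-definable transductions are rank-decreasing

This implication holds for all input graphs. The proof is the usual compositionality argument, as in [3, Appendix A], written as an induction on formulas.

We may assume that all variables are set variables, with vertices represented by singletons. The atomic formulas are then "$Z\subseteq Z'$", "$m$ divides $|Z|$" and "some edge joins $Z$ to $Z'$".

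Consider a formula $\varphi(Z_1,\dots,Z_n)$, a graph $G=(V,E)$ and a set $X\subseteq V$. Define a matrix $M_\varphi$ whose rows are the $n$-tuples $\bar A$ of subsets of $X$ and whose columns are the $n$-tuples $\bar B$ of subsets of $V\setminus X$. The entry at $(\bar A,\bar B)$ is the truth value of $\varphi(A_1\cup B_1,\dots,A_n\cup B_n)$.

**Lemma 3.1.** *The number of distinct rows of $M_\varphi$ is bounded by a function of $\varphi$ and $\mathrm{rk}_G(X)$.*

*Proof.* For the three kinds of atomic formula, the row of $\bar A$ is determined, respectively, by:

- whether $A_i\subseteq A_j$;
- the remainder of $|A_i|$ modulo $m$;
- whether an edge joins $A_i$ to $A_j$, which rows of the cut matrix occur in $A_i$, and which occur in $A_j$.

The cut matrix has at most $2^{\mathrm{rk}_G(X)}$ distinct rows, so in each case the number of possibilities is bounded.

Negation preserves the number of distinct rows, and conjunction at worst multiplies the two numbers. If $\varphi=\exists Z\,\psi$, then the row of $\bar A$ in $M_\varphi$ is determined by the set of rows of $M_\psi$ at the indices $(\bar A,A)$, for $A\subseteq X$. Thus a bound $h$ for $\psi$ gives the bound $2^h$ for $\varphi$. ∎

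**Corollary 3.2.** *All sub-definable transductions are rank-decreasing.*

*Proof.* Regard $x$, $y$ and the colours in the formula $\varphi(x,y)$ as free set variables. Suppose that the colour classes $C_1,\dots,C_n$ produce $H$ from $G$. For $x\in X$ and $y\notin X$, adjacency in $H$ is the entry of $M_\varphi$ with row and column

$$(\{x\},\emptyset,C_1\cap X,\dots,C_n\cap X)\quad\text{and}\quad(\emptyset,\{y\},C_1\setminus X,\dots,C_n\setminus X).$$

So the cut matrix of $X$ in $H$ is a submatrix of $M_\varphi$, and Lemma 3.1 bounds its rank. ∎

## 4 Rank-decreasing transductions are sub-definable

This implication has three stages. We first describe the edges between the parts of a partition in which all unions of parts have small cut-rank. We then apply this description at every node of a forest. Finally, we define a suitable forest in each graph of bounded treewidth.

### 4.1 Edges between the parts of a partition

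**Lemma 4.1.** *Consider disjoint sets of vertices in a graph $H$, called parts, such that every union of parts has cut-rank at most $r$. Their vertices can be labelled with at most $2^{2r(r+2)}$ labels so that adjacency between vertices of different parts depends only on their labels.*

*Proof.* Let $M$ be the adjacency matrix of $H$. Choose sets $I,J$ of vertices from the parts so that

$$\text{no part meets both } I \text{ and } J,\qquad M[I,J]\text{ is square and invertible},$$

and so that $|I|$ is as large as possible. The choice $I=J=\emptyset$ is allowed. The matrix $M[I,J]$ lies inside the cut matrix of the union of the parts that meet $I$, and so $|I|=|J|\le r$. Call a part *special* if it meets $I\cup J$. There are at most $2r$ special parts.

The label of a vertex $u$ records its neighbours in $I\cup J$. For each special part $P$, it also records whether $u\in P$, and which of the at most $2^r$ distinct rows or columns of the cut matrix of $P$ belongs to $u$. This gives at most $2^{2r}(2^{r+1})^{2r}$ labels.

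Let $u$ and $v$ be in different parts. If one of these parts is special, then the labels give a row and a column of its cut matrix, and these determine $M[u,v]$. Otherwise no part meets both $I\cup\{u\}$ and $J\cup\{v\}$. By maximality, $M[I\cup\{u\},J\cup\{v\}]$ has determinant zero, which means that

$$M[u,v]=M[u,J]\cdot M[I,J]^{-1}\cdot M[I,v].$$

The labels of $u$ and $v$ determine the right side. ∎

### 4.2 Recovering a graph from a forest

A *forest on $V$* is a rooted forest $F$ whose set of nodes is $V$. We write $F_v$ for the set consisting of $v$ and its descendants. Nodes are *siblings* if they have the same parent or are all roots. A *sub-forest* is the union of the sets $F_v$ over some set of siblings $v$.

**Lemma 4.2.** *For each $r$ there is an MSO formula $\psi(x,y)$, using a parent relation and finitely many colours, with the following property. If $F$ is a forest on the vertices of a graph $H$, and all its sub-forests have cut-rank at most $r$ in $H$, then $\psi$ defines the edges of $H$ in some colouring of $F$.*

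*Proof.* For each node $v$, number the distinct rows of the cut matrix of $F_v$ in $H$ by *states* from $\{1,\dots,2^r\}$. For $x\in F_v$, let $\tau_v(x)$ be the state of its row. For each maximal set of siblings, apply Lemma 4.1 with their sets $F_v$ as the parts. This gives labels, and a table saying which pairs of labels are adjacent.

The colour of $v$ stores the following bounded information:

1. the state $\tau_v(v)$;
2. if $v$ has a parent $p$, a function that, for each $x\in F_v$, maps $\tau_v(x)$ to the state $\tau_p(x)$ and to the bit saying whether $xp$ is an edge of $H$;
3. for each state in use at $v$, the label of one chosen vertex of $F_v$ with that state;
4. the table for $v$ and its siblings.

The function in item 2 exists because $p$ and all vertices outside $F_p$ are columns of the cut matrix of $F_v$.

For a fixed state $q$, MSO can express "$x\in F_v$ and $\tau_v(x)=q$". The formula guesses a state for each node on the path from $x$ up to $v$. It checks the first state against item 1, checks each step against item 2, and checks that the last state is $q$.

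Now let $x\ne y$. If $y$ is an ancestor of $x$, then their adjacency is given by item 2 at the child $v$ of $y$ with $x\in F_v$. The case where $x$ is an ancestor of $y$ is symmetric.

Otherwise $x\in F_u$ and $y\in F_v$ for a unique pair of distinct siblings $u,v$. Replacing $x$ by the chosen vertex of $F_u$ with state $\tau_u(x)$ does not change the adjacency, because $y\notin F_u$. We can then replace $y$ in the same way. Hence the adjacency can be read from $\tau_u(x)$, $\tau_v(y)$ and items 3 and 4. All these cases are expressible in MSO. ∎

### 4.3 Inputs of bounded treewidth

It remains to find the forest. The next statement is a form of the Bojańczyk–Pilipczuk theorem [4], and we prove it in full.

**Theorem 4.3.** *For each $k\ge1$ there is an MSO formula $\pi(x,y)$, using edges and finitely many colours, with the following property. Every graph $G$ of treewidth less than $k$ has a colouring in which $\pi$ defines the parent relation of a forest on its vertices, and every sub-forest $Z$ of this forest satisfies $|N(Z)|\le 140k^2+1$.*

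Before proving it, we deduce the main theorem.

*Proof of Theorem 2.3.* One implication is Corollary 3.2. For the other, take a transduction that is rank-decreasing with function $f$ and has inputs of treewidth less than $k$. Let $r$ be the maximum of $f$ on $\{0,\dots,140k^2+1\}$.

Consider a pair $(G,H)$ in the transduction, and the forest that Theorem 4.3 gives for $G$. Its sub-forests have cut-rank at most $140k^2+1$ in $G$, and hence at most $r$ in $H$. Let $\theta$ be the formula of Lemma 4.2 with $\pi$ substituted for the parent relation. It depends only on $k$ and $r$, and it defines the edges of $H$ in the product of the two colourings of $G$. The formula $x\ne y\wedge(\theta(x,y)\vee\theta(y,x))$ does the same, and it is symmetric and irreflexive on all coloured graphs. ∎

For the rest of this section, fix a graph $G$ of treewidth less than $k$. A set of vertices is *connected* if it is nonempty and induces a connected subgraph. The *components* of a set are those of the subgraph it induces.

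We will construct a forest together with a path in $G$ from each node to its parent, so that each vertex is an inner vertex of boundedly many of these paths. A formula can then find the parent by following coloured paths.

#### 4.3.1 Families of connected sets

Treewidth enters the proof only through the following classical facts about subtrees of a tree (for the first, see [8]). Two sets *touch* if they intersect or are joined by an edge.

**Lemma 4.4.** *Consider a finite family of connected sets in $G$, with repetitions allowed.*

1. *If it has no $h+1$ pairwise disjoint members, then some set of at most $hk$ vertices meets all members.*
2. *If each vertex is in at most $c$ members, then it can be split into $kc$ classes so that no two members of one class touch.*

*Proof.* Root a tree decomposition with bags of size at most $k$. The bags that meet a connected set form a subtree. Choose a member $C$ for which the top node $z$ of this subtree is as deep as possible. If a member $C'$ touches $C$, then the two subtrees share a node. The top node for $C'$ is no deeper than $z$, so the path from the shared node up to that top node passes through $z$. Therefore the bag of $z$ meets every member that touches $C$, including $C$ itself.

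For item 1, take this bag and discard the members that it meets. The remaining members are disjoint from $C$, so induction on $h$ applies to them.

For item 2, at most $kc$ members meet the bag, so $C$ touches fewer than $kc$ other members. Split the family without $C$ by induction, and add $C$ to a class in which it touches nothing. ∎

#### 4.3.2 Barriers

The next lemma is the heart of the proof. It finds a set $X$, spread thinly along a line, whose removal leaves only components that paths from $s$ to $t$ can avoid. Sets $U_i$ with an index out of range are taken to be empty.

**Lemma 4.5.** *Let $D$ be a connected set and let $s,t\in D$. There are a set $X\subseteq D$ and a partition of $D$ into connected sets $U_1,\dots,U_n$, called blocks, such that:*

- *(a) every edge inside $D$ lies in one block or joins two consecutive blocks;*
- *(b) every block contains at least one and at most $9k^2$ vertices of $X$;*
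- *(c) every component of $D\setminus X$ is contained in some $U_i\cup U_{i+1}$;*
- *(d) there are two $s$–$t$ paths in $D$, possibly equal, such that no component of $D\setminus X$ meets both.*

**Example.** If $D$ is a path from $s$ to $t$, then (d) forces $X=D$. If $D$ is a ladder with subdivided rails, with $s$ and $t$ on its first and last rungs, then $X$ can consist of the endpoints of the rungs. The two paths follow the two rails.

*Proof of Lemma 4.5.* Define a *barrier* to be a connected subset of $D$ that meets every $s$–$t$ path in $D$. For instance, $\{s\}$ and $\{t\}$ are barriers.

**Step 1. The blocks.** Take a family of pairwise disjoint barriers with as many members as possible. A connected subset of $D$ that contains a barrier is again a barrier. So, by repeatedly adding an uncovered vertex to an adjacent member, we may assume that the family is a partition of $D$. Call its members *layers*.

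Contract each layer to a vertex, and take a shortest path from the layer of $s$ to the layer of $t$. The union of the layers on it contains an $s$–$t$ path, which must meet every layer. Thus the shortest path visits all layers. Being shortest, it has no chords. The layers are therefore arranged in a sequence in which two layers are adjacent exactly when they are consecutive.

Cut this sequence into blocks $U_1,\dots,U_n$ of $k+1$ layers each, except that the last block may be shorter. The blocks are connected and satisfy (a).

**Step 2. Cutting each block.** Let $i<n$. A *cross* is a connected subset of $U_i$ that meets all layers of $U_i$ and contains one of them. Any two crosses intersect, so by Lemma 4.4(1) some set $S_i\subseteq U_i$ of size at most $k$ meets all crosses.

One of the $k+1$ layers of $U_i$ avoids $S_i$. If a path inside $U_i$ met all these layers and avoided $S_i$, then together with that layer it would form a cross avoiding $S_i$. Every path in $D$ from $U_{i-1}$ to $U_{i+1}$ has a subpath inside $U_i$ that meets all its layers. Hence $S_i$ meets every path in $D$ from $U_{i-1}$ to $U_{i+1}$.

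**Step 3. Meeting all barriers.** Let $i\le n$. The set $U_i\cup U_{i+1}$ consists of at most $2(k+1)$ layers. It cannot contain more disjoint barriers than it has layers, since exchanging its layers for them would give a larger family in Step 1. By Lemma 4.4(1), some set $T_i\subseteq U_i\cup U_{i+1}$ of size at most $2k(k+1)$ meets all barriers contained in $U_i\cup U_{i+1}$.

Let $X$ be the union of all the sets $S_i$ and $T_i$. Step 2 gives (c). By (c), a barrier avoiding $X$ would lie in some $U_i\cup U_{i+1}$ and avoid $T_i$, which is impossible. So $X$ meets every barrier, and in particular every block. Only $S_i$, $T_{i-1}$ and $T_i$ contribute to $X\cap U_i$, so this set has size at most $k+4k(k+1)\le 9k^2$. This proves (b).

**Step 4. The two paths.** We use Menger's theorem [7] in its form with vertex capacities. Suppose that each vertex of a graph has capacity 1 or 2, and that every vertex set meeting all $s$–$t$ paths has total capacity at least 2. Then there are two $s$–$t$ paths, possibly equal, that share no vertex of capacity 1.

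Since $X$ meets all barriers, it contains $s$ and $t$, and no component of $D\setminus X$ is a barrier. In the graph induced by $D$, contract each such component to a vertex of capacity 1, and give capacity 2 to the vertices of $X$. This graph is connected, and no single vertex of capacity 1 meets all its $s$–$t$ paths. So Menger's theorem applies. Expanding the contracted vertices on the two resulting paths gives (d). ∎

#### 4.3.3 Constructing the forest

We will turn $X$ into one branch of the forest and recurse into the components of $D\setminus X$. The paths joining consecutive nodes of this branch may cross those components, so the recursive calls inherit routing obligations. Each level creates boundedly many new obligations for a component, and property (d) lets us divert equally many old ones away from it.

Fix the constants

$$a=10k^2,\qquad b=10a,\qquad e=3a+1,\qquad L=(2b^2+1)\,e.$$

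A *request* for a set $D$ is an unordered pair of distinct vertices from $N(D)$.

**Lemma 4.6.** *Let $D$ be a connected set with $|N(D)|\le b$, let $p\in N(D)$, and consider a list of at most $L$ requests for $D$, with repetitions allowed. Then there are*

- *a tree $F$ on $D\cup\{p\}$ with root $p$,*
- *for each $v\in D$, a path in $G$ from $v$ to its parent, called its link, and*
- *for each request on the list, a path in $G$ joining its two vertices,*

*such that:*

1. *all inner vertices of these paths are in $D$, and each vertex is an inner vertex of at most $L+e$ of them;*
2. *every edge inside $D$ joins a node to one of its ancestors;*
3. *$|N(F_v)|\le b+4a$ for every $v\in D$.*

*Proof.* We use induction on $|D|$.

**Step 1. Splitting $D$ into pieces.** Call the list *long* if it has more than $L-e=2b^2e$ entries. There are at most $b^2$ different requests, so a long list contains some request $\{y,z\}$ at least $2e$ times. In this case let $s,t\in D$ be neighbours of $y$ and $z$, respectively. If the list is not long, choose $s,t\in D$ arbitrarily. Apply Lemma 4.5 to obtain blocks $U_i$, a set $X$ and two paths $P,P'$.

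The connected sets of $G$ that contain more than half of $N(D)$ pairwise intersect. By Lemma 4.4(1), some set $Y$ of at most $k$ vertices meets them all. Add $Y\cap D$ to $X$. Properties (a)–(d) still hold, with $a$ in place of $9k^2$. Call the components of $D\setminus X$ *pieces*. They are smaller than $D$, because $X$ is nonempty.

Let $C$ be a piece. Together with its neighbours in $N(D)\setminus Y$, it forms a connected set that avoids $Y$. So it has at most $b/2$ such neighbours. Its neighbours inside $D$ belong to $X$, and by (a) and (c) they lie in four consecutive blocks. Therefore

$$|N(C)|\le b/2+k+4a\le b. \tag{i}$$

**Step 2. One branch and its paths.** List $X$ as $x_1,\dots,x_m$, block by block in increasing order. Make $p$ the parent of $x_1$, and make $x_{j-1}$ the parent of $x_j$ for $j\ge2$.

For the link of $x_1$, take any path to $p$ with inner vertices in $D$. If $j\ge2$ and $x_{j-1}\in U_h$, then (b) puts $x_j$ in the connected set $U_h\cup U_{h+1}$, and we choose the link of $x_j$ inside this set. That link can meet $U_i\cup U_{i+1}$ only if $h\in\{i-1,i,i+1\}$. Hence each piece, and each vertex of $X$, meets at most $3a+1=e$ of these links.

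Next we choose paths for the requests. If the list is long, serve $e$ copies of $\{y,z\}$ by the path $yPz$, and another $e$ copies by $yP'z$. Serve all remaining requests by arbitrary paths with inner vertices in $D$. Each piece then meets at most $L-e$ request paths. This is immediate if the list is not long, and otherwise it holds because the piece avoids $P$ or $P'$.

Call the links and request paths chosen in this step the *upper paths*. We have shown that

$$\text{each piece meets at most } L \text{ upper paths, and each vertex of } X \text{ lies on at most } L+e. \tag{ii}$$

**Step 3. Recursion.** Process the pieces, if there are any, one at a time. Let $C$ be the current piece. Upper paths have both ends outside $C$. For each upper path that currently meets $C$, form a request for $C$ from the vertex just before its first vertex in $C$ and the vertex just after its last vertex in $C$.

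Since $D$ is connected, $C$ has a neighbour in $X$. Let $x_j$ be the one with the largest index. By (i) and (ii), the induction hypothesis applies to $C$, the vertex $x_j$ and these requests. Attach the resulting tree at its root $x_j$, and keep its links.

In each upper path that produced a request, replace the segment between the two requested vertices by the path returned for that request. The result is a path with the same ends, and its new vertices are all in $C$. So (ii) remains true for the next piece.

**Step 4. Verification.** A vertex of $X$ can be an inner vertex only of upper paths, and (ii) bounds their number. A vertex of a piece $C$ is an inner vertex of a final path only by way of a path returned for $C$, and each returned path is used at most once. This proves item 1.

For item 2, edges inside $X$ join nodes of one branch, and edges inside a piece are covered by induction. Every other edge inside $D$ joins a piece to $X$, and each piece is attached below all its neighbours in $X$.

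Item 3 holds by induction when $v$ is in a piece, so let $v=x_j$. At most $b$ vertices of $N(F_v)$ lie outside $D$. By item 2, any other vertex of $N(F_v)$ is some $x_h$ with $h<j$. It is adjacent either to some $x_l$ with $l\ge j$, or to a piece attached at such an $x_l$. By (a) and (c), the indices of the blocks of $x_h$ and $x_l$ differ by at most three. Since $h<j\le l$, the vertex $x_h$ lies in the block of $x_j$ or in one of the three preceding blocks. This leaves at most $4a$ possibilities for it. ∎

#### 4.3.4 Defining the forest

*Proof of Theorem 4.3.* In each connected component of $G$, choose a root $p$. Apply Lemma 4.6, with no requests, to each component $D$ that remains of it after removing $p$. This is allowed because $N(D)=\{p\}$. Together with the roots, the resulting trees form a forest $F$ on all vertices, in which every edge of $G$ joins a node to an ancestor.

A sub-forest formed from roots has no neighbours. A sub-forest $Z$ formed from children of $v$ satisfies $N(Z)\subseteq N(F_v)\cup\{v\}$, and so

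$$|N(Z)|\le b+4a+1=140k^2+1.$$

For a vertex $v$, let $K_v$ be the connected set consisting of $v$ and all vertices on the links of its children. A vertex $u$ belongs to $K_v$ only if $u=v$, or $v$ is the parent of $u$, or $u$ is an inner vertex of the link of a child of $v$. So each vertex is in at most $L+e+2$ of these sets.

By Lemma 4.4(2), we can give each vertex $v$ a number $\chi(v)\in\{1,\dots,k(L+e+2)\}$ so that $K_v$ and $K_{v'}$ do not touch whenever $v\ne v'$ and $\chi(v)=\chi(v')$. Let $W_i$ be the union of the sets $K_v$ with $\chi(v)=i$. These sets are exactly the components of $W_i$.

The colour of a vertex stores its own number, the number of its parent if it has one, and which sets $W_i$ contain it. Let $\pi(x,y)$ say that for some $i$:

> the parent number stored in $x$ is $i$, the number of $y$ is $i$, and $x$ and $y$ are in the same component of $W_i$.

This is an MSO formula that depends only on $k$. It fails when $x$ is a root. If $x$ has parent $v$ and $\chi(v)=\chi(y)=i$, then the components of $x$ and $y$ in $W_i$ are $K_v$ and $K_y$. These coincide exactly when $y=v$. So $\pi$ defines the parent relation. ∎

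## 5 Consequences and a question

The proof used the rank-decreasing assumption only for sets with few neighbours, and no formula in Section 4 uses counting. It therefore gives the following refinement of Theorem 2.3.

**Corollary 5.1.** *For a transduction with inputs of treewidth less than $k$, the following are equivalent:*

1. *it is rank-decreasing;*
2. *there is a common bound on the output cut-rank of all sets that have at most $140k^2+1$ outside neighbours in the input;*
3. *it is contained in a transduction definable in MSO without counting;*
4. *it is sub-definable.*

*Proof.* The inequality $\mathrm{rk}_G(X)\le|N(X)|$ gives $1\Rightarrow2$. Theorem 4.3 and Lemma 4.2 give $2\Rightarrow3$, exactly as in the proof of Theorem 2.3. The implication $3\Rightarrow4$ is trivial, and $4\Rightarrow1$ is Corollary 3.2. ∎

Our construction relies on paths and vertex separators, so it does not apply as it stands to dense inputs. We do not know whether Lemma 4.5 has an analogue for cut-rank. Such an analogue might lead to a similarly short proof of the decomposition theorem for bounded cliquewidth [11].

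## References

[1] M. Bojańczyk. Languages recognised by finite semigroups, and their generalisations to objects such as trees and graphs, with an emphasis on definability in monadic second-order logic. arXiv:2008.11635, 2020.

[2] M. Bojańczyk and S. Lasota. An extension of data automata that captures XPath. *Logical Methods in Computer Science* 8(1), 2012.

[3] M. Bojańczyk and P. Ohlmann. Rank-decreasing transductions. arXiv:2401.13328, 2024.

[4] M. Bojańczyk and M. Pilipczuk. Definability equals recognizability for graphs of bounded treewidth. *LICS 2016*. arXiv:1605.03045.

[5] R. Campbell and N. Köhler. The role of counting quantifiers in laminar set systems. arXiv:2512.02617, 2025.

[6] M. Chudnovsky, D. Lokshtanov and E. Nevo. Forbidden subgraphs of graphs with low bandwidth. arXiv:2609.01949, 2026.

[7] R. Diestel. *Graph Theory*, 5th edition. Springer, 2017.

[8] N. Robertson and P. D. Seymour. Graph minors. V. Excluding a planar graph. *Journal of Combinatorial Theory, Series B* 41, 1986.

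[9] N. Robertson and P. D. Seymour. Graph minors. XIII. The disjoint paths problem. *Journal of Combinatorial Theory, Series B* 63, 1995.

[10] P. D. Seymour and R. Thomas. Graph searching and a min-max theorem for tree-width. *Journal of Combinatorial Theory, Series B* 58, 1993.

[11] S. Siebertz. Definable decompositions for graphs of bounded cliquewidth. arXiv:2611.36387, 2026.

[12] I. Simon. Factorization forests of finite height. *Theoretical Computer Science* 72, 1990.
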